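\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\alt}{\operatorname{Alt}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}

\title{Explicit simple amenable hosts for bounded automaton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Matte Bon's theorem that bounded automaton groups are subgroups of finitely generated simple amenable groups. The simple group is generated by two finite alternating groups acting on a space of sequences, and the automaton group is conjugated into it by taking differences of consecutive letters. Amenability is checked by a direct computation; in particular we do not assume that bounded automaton groups are amenable.
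\end{abstract}

\section{Introduction}

Automata of bounded activity, introduced by Sidki \cite{Sidki}, generate many familiar groups of tree automorphisms, among them the first Grigorchuk group and the Basilica group. Bartholdi, Kaimanovich and Nekrashevych \cite{BKN} proved that all such groups are amenable. Infinite finitely generated groups that are both simple and amenable were found later, by Juschenko and Monod \cite{JM}, among the derived subgroups of topological full groups studied by Matui \cite{Matui}. The following result links the two families.

\begin{thm}[Matte Bon \cite{MB}]\label{T: main}
Let $G$ be generated by a finite-state automaton of bounded activity. Then some finitely generated, simple amenable group contains a copy of $G$.
\end{thm}

The proof in \cite{MB} starts by embedding $G$ in one of the \emph{mother groups} of \cite{BKN}, and then replaces the boundary of the tree by a space of Schreier graphs. Simplicity comes from a theorem on \'etale groupoids. Amenability comes from a Bratteli diagram model and the criterion of Juschenko, Nekrashevych and de la Salle \cite{JNS}. Finite generation requires either a theorem of Nekrashevych \cite{Nek} or a close analysis of the graphs.

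Kionke and Schesler \cite[Theorem 9.14]{KS} later proved the conclusion for every finitely generated residually finite amenable group, a more general result that we do not reprove. They first embed the group in a perfect one, using \cite{KSbranch}, and then apply their theory of telescopes and the criterion of \cite{JNS}. To deduce Theorem \ref{T: main} from their result one also needs the main theorem of \cite{BKN}.

The proof given here uses only elementary facts about finite alternating groups and invariant means. Let $\A$ be an alphabet with an even number $d$ of letters, one of which is $0$, and let $Y\subset \A^4$ be the set of words that do not begin with $0$. The group $B=\alt(Y)$ acts on infinite sequences by skipping the initial zeros and rewriting the next four letters. The group $\alt(\A^4)$ acts by rewriting the first four letters. We study the group $Q_d$ of homeomorphisms of $\A^\N$ that look locally like elements of $B$ (Definition \ref{D: Q}). Theorem \ref{T: main} is contained in the following statement.

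\begin{thm}[Propositions \ref{P: simple}, \ref{P: embedding}, \ref{P: amenable} and \ref{P: fg}]\label{T: Q}
For every even $d\geq 2$, the group $Q_d$ is simple, amenable, and generated by its finite subgroups $\alt(\A^4)$ and $B$. Each bounded automaton group embeds in some $Q_d$.
\end{thm}

The point is to enlarge the group and leave the space alone. The directed generators of a mother group rewrite the first non-zero letter and the letter after it, in a way that respects the tree. Allowing all of $\alt(Y)$ destroys the tree, and this makes finite generation and simplicity easy. At the same time $B$ is finite and has a single singular point, so almost invariant vectors can be written down explicitly.

The individual techniques have precedents. The closest is \cite{KS}: the group $Q_d$ is a variant of the heads of the telescopes of alternating groups considered there, and we claim no novelty for this way of building simple groups. The commutator arguments with disjoint supports are classical, see \cite{Epstein, Matui}. Lemma \ref{L: normal form} is a form of Sidki's description of bounded automata \cite{Sidki}, and the difference map is taken from the proof of \cite[Theorem 3.3]{BKN}. The action on configurations and the product vectors of Section \ref{S: amenability} are a special case of the method of \cite{JM} and \cite[Sections 2 and 3]{JNS}. Our contribution is the observation that bounded automaton groups can be conjugated directly into $Q_d$, where each of these arguments takes a few lines. All of them are given in full.

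In Section \ref{S: Q} we define $Q_d$ and prove that it is simple. Section \ref{S: automata} constructs the embedding, Section \ref{S: amenability} treats amenability, and Section \ref{S: fg} treats finite generation. The last three sections depend only on Section \ref{S: Q}.

\section{A full group acting on sequences}\label{S: Q}

\subsection{Preliminary notions}

Let $\A$ be a finite alphabet and let $X=\A^\N$, with the product topology. We say that a homeomorphism $g$ of $X$ \emph{has a section} at a finite word $u$ if it maps the cylinder $uX$ onto a cylinder $vX$ with $|v|=|u|$. In this case we write $g(u)=v$, and the \emph{section} $g|_u$ is the homeomorphism of $X$ defined by $g(uw)=v\,g|_u(w)$. Whenever the right-hand sides are defined, we have
\begin{equation}\label{E: rules}
g|_{uu'}=(g|_u)|_{u'},\qquad (gh)|_u=g|_{h(u)}\,h|_u,\qquad g^{-1}|_{g(u)}=(g|_u)^{-1}.
\end{equation}
We denote the identity by $e$ and put $[g,h]=ghg^{-1}h^{-1}$. We write $u*h$ for the homeomorphism that acts on $uX$ by $uw\mapsto u\,h(w)$ and fixes all other points. If $g|_u=e$, then $g(u*h)g^{-1}=g(u)*h$.

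Assume now that $\A=\{0,\ldots,d-1\}$ with $d\geq 2$ even. Let $L_n=\alt(\A^n)$ act on $X$ by rewriting the first $n$ letters. Any permutation of $\A^n$ induces on $\A^{n+1}$ a product of $d$ disjoint copies of itself, which is even. Hence $L_n\leq L_{n+1}$, and
\[L=\bigcup_n L_n\]
consists of all homeomorphisms that have trivial sections at all words of some length. The group $L$ is locally finite. It is simple, because $L_n$ is simple for $n\geq 3$.

Let $Y\subset\A^4$ be the set of words with non-zero first letter. Since $|Y|\geq 8$, the finite group $B=\alt(Y)$ is perfect. Every sequence other than $0^\infty$ can be written uniquely as $0^nyw$ with $n\geq0$, $y\in Y$ and $w\in X$. We let $b\in B$ act on $X$ by
\[b(0^nyw)=0^n\,b(y)\,w,\qquad b(0^\infty)=0^\infty.\]
This is a homeomorphism, with sections $b|_{0^n}=b$ and $b|_{0^ny}=e$.

Let $\bar b\in L_4$ be the permutation that agrees with $b$ on $Y$ and fixes the other words of length four. Then for all $n\geq 0$,
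\begin{equation}\label{E: recursion}
0^n*b=(0^n*\bar b)\,(0^{n+1}*b).
\end{equation}
Since $0^n*\bar b\in L_{n+4}$, induction gives
\begin{equation}\label{E: tail}
0^n*b\in L_{n+3}\,b.
\end{equation}
Moreover, $u*b$ is conjugate to $0^{|u|}*b$ by an element of $L$.

\subsection{The group and its action on configurations}

\begin{defin}\label{D: Q}
Let $Q=Q_d$ be the set of homeomorphisms $g$ of $X$ with the following property: every $x\in X$ has a prefix at which $g$ has a section belonging to $B$.
\end{defin}

Suppose that $g|_u=b\in B$ and $x\in uX$. The sections of $g$ at all sufficiently long prefixes of $x$ are equal to $b$ if $x=u0^\infty$, and to $e$ otherwise. So for $g\in Q$ and $x\in X$ the sections of $g$ along $x$ have an eventual value $g|_x\in B$. By \eqref{E: rules}, $Q$ is a group and
\begin{equation}\label{E: cocycle}
(gh)|_x=g|_{hx}\,h|_x.
\end{equation}
It contains $L$ and $B$, and it preserves the countable set $O$ of sequences that end in $0^\infty$. Compactness of $X$ shows that $g|_x=e$ for all $x$ outside a finite subset of $O$, and that $g\in L$ if and only if $g|_x=e$ for all $x$.

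A \emph{configuration} is a function $f\colon O\to B$ such that $f(x)=e$ for all but finitely many $x$. By \eqref{E: cocycle}, the group $Q$ acts on the set $\C$ of configurations by
\[(g\cdot f)(gx)=g|_x\,f(x).\]

\begin{lemma}\label{L: configurations}
We have $Q=\langle L,B\rangle$, and $\C$ is isomorphic to $Q/L$ as a $Q$-set.
\end{lemma}

\begin{proof}
The stabiliser of the constant configuration $f_0\equiv e$ is $L$, so it suffices to show that $\langle L,B\rangle$ is transitive on $\C$. Given $f\in \C$, choose $n$ so that $f=e$ outside $\A^n0^\infty$. The elements $u*f(u0^\infty)$, for $u\in\A^n$, have disjoint supports and lie in $\langle L,B\rangle$ by \eqref{E: tail}. Their product sends $f_0$ to $f$.
\end{proof}

\subsection{Simplicity}

\begin{prop}\label{P: simple}
The group $Q$ is simple.
\end{prop}

\begin{proof}
Let $K\unlhd Q$ contain an element $g\neq e$. The points moved by $g$ form a non-empty open set, so $g$ moves some $x\notin O$. For a long enough prefix $u$ of $x$ we have $g|_u=e$ and $v=g(u)\neq u$. If $a\in L$ is non-trivial, then
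\[[g,u*a]=(v*a)(u*a)^{-1}\]
is a non-trivial element of $K\cap L$. As $L$ is simple, $L\leq K$.

By \eqref{E: tail}, the elements $b$, $0*b$ and $1*b$ now have the same image in $Q/K$, for each $b\in B$. But $0*b$ commutes with $1*c$ for all $b,c\in B$. Thus the image of the perfect group $B$ in $Q/K$ is abelian, hence trivial. Lemma \ref{L: configurations} gives $K=Q$.
\end{proof}

\section{Groups generated by bounded automata}\label{S: automata}

\subsection{Basic definitions and a normal form}

Here $\A$ is any finite alphabet. We identify automorphisms of the rooted tree of words with the homeomorphisms of $X$ that have a section at every word. A \emph{finite-state automaton} is a finite set $S$ of tree automorphisms, called \emph{states}, that is closed under taking sections. It has \emph{bounded activity}, or is \emph{bounded}, if the number of words $u\in\A^n$ such that $s|_u\neq e$ for some $s\in S$ is bounded independently of $n$. The group $\langle S\rangle$ is then a \emph{bounded automaton group}.

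Cutting sequences into blocks of length $m$ identifies $X$ with $(\A^m)^\N$. This replaces the alphabet by $\A^m$ without changing the group.

\begin{lemma}\label{L: normal form}
Let $S$ be a bounded automaton. After replacing $\A$ by a suitable power $\A^m$, the following holds. For every $s\in S$, every $x\in X$ has a prefix $ui$, where $i$ is a letter, such that $t=s|_u$ satisfies
\begin{equation}\label{E: directed}
t|_i=t,\qquad t|_{jk}=e\quad\text{for all letters $j,k$ with $j\neq i$.}
\end{equation}
\end{lemma}

\begin{proof}
Call a state \emph{finitary} if its sections at all words of some length are trivial. A state is finitary if and only if its sections at all letters are finitary. Hence the number of pairs $(s,u)\in S\times\A^n$ with $s|_u$ non-finitary is non-decreasing in $n$. It is also bounded, so it is constant from some $n_0$ on. Let $D\subset S$ be the set of non-finitary sections $s|_u$ with $s\in S$ and $|u|\geq n_0$. Then each $t\in D$ has a non-finitary section at exactly one letter; call this section $\varphi(t)\in D$.

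A self-map of a finite set has an idempotent power, and every positive multiple of its exponent gives the same map. So we can choose $m>n_0$ such that $\varphi^{2m}=\varphi^m$ and all finitary states have trivial sections at words of length $m$.

Pass to the alphabet $\A^m$, and let $s\in S$ and $x=x_1x_2\cdots$. If some section of $s$ along $x$ is finitary, then the next one is $t=e$, which satisfies \eqref{E: directed} for any $i$. Otherwise take $u=x_1x_2$ and $i=x_3$. Then $s|_{x_1}\in D$ and $t=\varphi^m(s|_{x_1})$, so $t|_i=\varphi^m(t)=t$. For $j\neq i$ the state $t|_j$ is finitary, so $t|_{jk}=e$.
\end{proof}

\subsection{The embedding}

\begin{prop}\label{P: embedding}
Every bounded automaton group embeds in $Q_d$ for some even $d$.
\end{prop}

\begin{proof}
Let $S$ be a bounded automaton. If the alphabet has odd size, add a new letter. Extend each tree automorphism by letting it act on the part of a sequence before the first occurrence of the new letter, leaving the rest unchanged. This is an injective homomorphism, and it takes $S\cup\{e\}$ to a bounded automaton. So we may assume that the alphabet has even size. Apply Lemma \ref{L: normal form}, and identify the resulting alphabet with $\Z/d\Z$; the number $d$ is still even.

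For each letter $i$, define a tree automorphism
\[\Delta_i(x_1x_2x_3\cdots)=(x_1-i)(x_2-x_1)(x_3-x_2)\cdots,\]
and put $\Delta=\Delta_0$. The section of $\Delta_i$ at a word ending in $j$ is $\Delta_j$. We show that $\Delta s\Delta^{-1}\in Q_d$ for all $s\in S$.

Write an arbitrary point of $X$ as $\Delta(x)$. Take $u,i,t$ from Lemma \ref{L: normal form}, and let $i'=t(i)$ be the last letter of $s(ui)$. By \eqref{E: rules}, the section of $\Delta s\Delta^{-1}$ at the prefix $\Delta(ui)$ of $\Delta(x)$ is
\[h=\Delta_{i'}\,t\,\Delta_i^{-1}.\]
It remains to check that $h\in B$. For all $w\in X$ we have
\[\Delta_i^{-1}(0w)=i\,\Delta_i^{-1}(w),\qquad t(iw)=i'\,t(w),\qquad \Delta_{i'}(i'w)=0\,\Delta_{i'}(w),\]
and therefore $h(0w)=0\,h(w)$. Next, a word of length three with non-zero first letter has the form $\Delta_i(jkl)$ with $j\neq i$. Since $t|_{jk}=e$, the word $t(jkl)$ ends in $l$, and so
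\[h|_{\Delta_i(jkl)}=\Delta_l\,t|_{jkl}\,\Delta_l^{-1}=e.\]
Thus $h$ fixes $0^\infty$ and satisfies $h(0^nyw)=0^nh(y)w$ for $y\in Y$. The permutation that it induces on $Y$ neither reads nor changes the fourth letter. It is therefore a product of $d$ disjoint copies of one permutation, and is even. Hence $h\in B$.
\end{proof}

\section{Amenability}\label{S: amenability}

\begin{prop}\label{P: amenable}
The group $Q$ is amenable.
\end{prop}

\begin{proof}
We construct almost invariant unit vectors in $\ell^2(\C)$. Fix $N\geq1$. In the real Hilbert space $\ell^2(B)$, let $\xi_0$ be the positive constant unit vector and let $\xi_N=\delta_e$. The angle between them is less than $2$. Let $\xi_0,\xi_1,\ldots,\xi_N$ be equally spaced along the shortest arc of the unit sphere joining them, and put $\xi_n=\delta_e$ for $n>N$. These vectors are non-negative, and $\cos\theta\geq1-\theta^2/2$ gives
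\begin{equation}\label{E: angle}
\langle\xi_m,\xi_n\rangle\geq 1-2(m-n)^2/N^2.
\end{equation}
For $x\in O$, let $\lambda(x)$ be the position of the last non-zero letter of $x$, with $\lambda(0^\infty)=0$. Define
\[F_N(f)=\prod_{x\in O}\xi_{\lambda(x)}\bigl(f(x)\bigr),\qquad f\in\C.\]
Only finitely many $x$ have $\lambda(x)<N$, so $F_N$ is a finitely supported unit vector in $\ell^2(\C)$.

Fix $g\in L\cup B$. We have $g|_x=e$ except possibly at $x=0^\infty$ when $g\in B$. In that case $gx=x$, and $\xi_{\lambda(gx)}=\xi_0$ is constant. Hence
\[F_N(g\cdot f)=\prod_{x\in O}\xi_{\lambda(gx)}\bigl(g|_x\,f(x)\bigr)=\prod_{x\in O}\xi_{\lambda(gx)}\bigl(f(x)\bigr).\]
Multiplying by $F_N(f)$ and summing over each coordinate $f(x)$ separately, we obtain
\begin{equation}\label{E: product}
\langle F_N\circ g,F_N\rangle=\prod_{x\in O}\langle\xi_{\lambda(gx)},\xi_{\lambda(x)}\rangle.
\end{equation}

Choose $k$ with $g\in L_k$ if $g\in L$, and put $k=4$ if $g\in B$. Every $x\in O$ moved by $g$ can be written as
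\[x=0^nuw,\qquad gx=0^nvw,\qquad u,v\in\A^k,\]
where $n=0$ in the first case and $u,v\in Y$ in the second. If $w\neq0^\infty$, then $\lambda(gx)=\lambda(x)$. If $w=0^\infty$, then $\lambda(x)$ and $\lambda(gx)$ both lie in $[n,n+k]$. So the factor of $x$ in \eqref{E: product} equals $1$ unless $w=0^\infty$ and $n<N$. This leaves at most $Nd^k$ factors. Each lies in $[0,1]$ and is at least $1-2k^2/N^2$ by \eqref{E: angle}. Therefore
\[\langle F_N\circ g,F_N\rangle\geq 1-2k^2d^k/N\longrightarrow 1\qquad(N\to\infty).\]

By the Cauchy--Schwarz inequality, the probability measures $F_N^2$ on $\C$ satisfy
\[\|F_N^2\circ g-F_N^2\|_1\leq2\,\|F_N\circ g-F_N\|_2\longrightarrow0.\]
Any weak-$*$ cluster point of them is a mean on $\C$ invariant under $L$ and $B$. By Lemma \ref{L: configurations}, it is a $Q$-invariant mean $\mu$ on $Q/L$. Finally, the locally finite group $L$ has a left-invariant mean $\nu$. The formula
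\[\psi\longmapsto\mu\Bigl(gL\mapsto\nu\bigl(a\mapsto\psi(ga)\bigr)\Bigr),\qquad\psi\in\ell^\infty(Q),\]
defines a left-invariant mean on $Q$.
\end{proof}

\section{Finite generation}\label{S: fg}

\begin{prop}\label{P: fg}
The group $Q$ is generated by $L_4$ and $B$.
\end{prop}

\begin{proof}
Let $H=\langle L_4,B\rangle$. By Lemma \ref{L: configurations}, it suffices to show for each $n\geq1$ that $L_{n+3}\leq H$ implies $L_{n+4}\leq H$.

Assume that $L_{n+3}\leq H$. Let $a\in L_{n+3}$ be induced by the transposition of the words $0^{n+1}$ and $10^n$. By \eqref{E: tail} and \eqref{E: recursion}, for all $b,c\in B$ the group $H$ contains
\[0^n*b=(0^n*\bar b)(0^{n+1}*b)\qquad\text{and}\qquad a(0^n*c)a^{-1}=(0^n*\bar c)(10^n*c).\]
The sets $0^nYX$, $0^{n+1}X$ and $10^nX$ are pairwise disjoint, so the commutator of these two elements is $0^n*[\bar b,\bar c]$. Since $B$ is perfect, $H$ contains the whole subgroup $\alt(0^nY)$ of $L_{n+4}$.

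Now take three distinct words of length $n+4$. They have at most three prefixes of length $n+3$. There are $(d-1)d^2\geq4$ words of length $n+3$ that begin with exactly $n$ zeros, and $L_{n+3}$ is $3$-transitive on $\A^{n+3}$. So some element of $L_{n+3}$ moves all three words into $0^nY$. It follows that $H$ contains every $3$-cycle of $\A^{n+4}$, and hence contains $L_{n+4}$.
\end{proof}

This completes the proof of Theorem \ref{T: Q}, and with it that of Theorem \ref{T: main}.

\end{document}
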